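\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\rt}{\longrightarrow}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Db}{\mathbb{D}^{b}}
\newcommand{\Dsg}{\mathbb{D}_{\rm sg}}
\newcommand{\Dqc}{\mathbb{D}_{\rm qc}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Gprj}{{\rm Gprj}\mbox{-}}
\newcommand{\uGprj}{\underline{\rm Gprj}\mbox{-}}
\newcommand{\uMCM}{\underline{\rm MCM}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
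\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rad}{rad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Tilting objects on Gorenstein rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal Gorenstein rational projective surface over $\C$. It is shown that $X$ has a tilting object if and only if all its singular points are of type $A$ and its divisor class group is torsion-free. In this case $X$ even has a tilting bundle. The same condition characterises the existence of a semiorthogonal decomposition of Kawamata type. Singularities of types $D$ and $E$ are excluded by a new obstruction: in a smoothing of $X$, the Weyl group has to permute the indecomposable projective modules over a deformation of an Iwanaga-Gorenstein algebra. This obstruction applies in every even dimension, to varieties with no local-to-global obstructions to deformation.
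\end{abstract}

\maketitle

\section{Introduction}
Throughout, the ground field is $\C$. A perfect complex $T$ on a projective variety $X$ is called a tilting object if it generates $\Dqc(X)$ and
\[\Ext^i_X(T,T)=0 \quad \text{for all } i\neq 0.\]
It then induces an equivalence $\Db(X)\simeq\Db(\La)$, where $\La=\End_X(T)$ is a finite dimensional algebra \cite[Theorem 7.6]{HV}. A basic result, due to Hille and Perling \cite{HPe2}, says that every smooth projective rational surface has a tilting bundle.

For singular varieties, Kalck, Pavic and Shinder \cite{KPS} introduced a more flexible notion. A \emph{Kawamata decomposition} of $X$ is a semiorthogonal decomposition
\[\Db(X)=\langle \CP,\CA_1,\dots,\CA_n\rangle\]
into admissible subcategories, where $\CP\subseteq\Perf X$ and $\CA_j\simeq\Db(\La_j)$ for finite dimensional algebras $\La_j$. A tilting object gives such a decomposition with $\CP=0$ and $n=1$.

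The problem is to decide which singular varieties have these structures. For surfaces, Kawamata \cite{Ka1} treated some weighted projective planes. Karmazyn, Kuznetsov and Shinder \cite{KKS} developed a method for cyclic quotient singularities, applied it to toric surfaces, and found an obstruction in the Brauer group. Singular del Pezzo surfaces of degrees six and five were studied by Kuznetsov \cite{Ku} and Xie \cite{Xi}. For recent examples among cones see \cite{KP}.

In the negative direction, a Kawamata decomposition of a Gorenstein variety forces $K_{-1}(X)=0$ \cite{KPS}. Kalck, Klapproth and Pavic \cite{KKP} asked which hypersurface singularities can occur, and proved that in odd dimension the node is the only simple singularity that does. Kalck and Karmazyn \cite{KK} showed that a Du Val singularity of type $D$ or $E$ is not singularly equivalent to a \emph{local} finite dimensional algebra. None of these results decides, for instance, whether a cubic surface with a $D_4$ or an $E_6$ point has a tilting object.

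We solve the problem for all normal Gorenstein rational surfaces.\\

\noindent{\bf Theorem 1.} Let $X$ be a normal Gorenstein rational projective surface. The following are equivalent.
\begin{itemize}
\item[$(1)$] $X$ has a tilting bundle.
\item[$(2)$] $X$ has a tilting object.
\item[$(3)$] $X$ has a Kawamata decomposition.
\item[$(4)$] Every singular point of $X$ is of type $A$, and $\Cl(X)$ is torsion-free.\\
\end{itemize}

The exclusion of types $D$ and $E$ is a special case of the next result, in which $\Theta_X$ denotes the tangent sheaf.\\

\noindent{\bf Theorem 2.} Let $X$ be a projective variety of even dimension $d\geq 2$ with isolated hypersurface singularities, and assume that $H^2(X,\Theta_X)=H^2(X,\CO_X)=0$. If $X$ has a Kawamata decomposition, then it has no singular point of type $D$ or $E$.\\

Over an Iwanaga-Gorenstein algebra, high syzygies replace every object by a Gorenstein projective one, and in this way cluster tilting subcategories can be moved between the algebra and its singularity category; compare Asadollahi, Hafezi and Sadeghi \cite{AHS}. We need only the case of $1$-cluster tilting, which rests on the theorem of Buchweitz \cite{Bu}; $2$-cluster tilting objects play a similar role in \cite{KKP}. We first attach to each simple singular point a single Iwanaga-Gorenstein algebra $\La_j$.

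Then we smooth $X$. The algebra $\La_j$ deforms to an algebra of finite global dimension, and its projective modules split into smaller summands. For cyclic quotient singularities this splitting was studied in \cite{Ku}, \cite{Ka2} and \cite{TU}. The new point is that the monodromy permutes the summands, and that every Picard-Lefschetz reflection at the given point acts on them as a transposition. This is possible only in type $A$.

To construct tilting bundles, we run the minimal model program and combine the universal extensions of \cite{HPe2} with the chains of line bundles of \cite{HPl} and \cite{KKS}. We finish the paper with an observation on algebras of self-injective dimension at most two, for which no deformation is needed.\\

\noindent{\bf Conventions.} Varieties are irreducible. We write $\Db(X)$ and $\Db(\La)$ for the bounded derived categories of coherent sheaves and of finitely generated right modules, and $\Dsg$ for their quotients by the perfect complexes. For a triangulated subcategory $\CA$, we put $\CA^\perp=\{F\mid\Hom(\CA,F)=0\}$. In semiorthogonal decompositions and exceptional collections there are no morphisms from right to left. For a normal surface $X$, we denote by $\pi:Y\rt X$ the minimal resolution, and by $R\subseteq\Pic Y$ the lattice spanned by the exceptional curves. Thus $\Cl(X)=\Pic Y/R$.

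\section{Kawamata decompositions and Gorenstein projective modules}
In this section $X$ is a Gorenstein projective variety of dimension $d$ with isolated singularities. The results are essentially contained in \cite{KPS} and \cite{KKP}. We prove them in the form that will be used later. Let us first recall three facts.

\begin{itemize}
\item[$(a)$] If $\La$ is an Iwanaga-Gorenstein algebra, then the stable category $\uGprj\La$ of Gorenstein projective modules is equivalent to $\Dsg(\La)$ \cite{Bu}. It is a Krull-Schmidt category.
\item[$(b)$] The functor $\Dsg(X)\rt\prod_y\uMCM(\widehat{\CO}_{X,y})$, where $y$ runs through the singular points, is fully faithful, and every object of the product is a summand of an object in its image \cite{O2}. A complex is perfect at $y$ if and only if its component at $y$ is zero. The product has Serre functor $[d-1]$ \cite{Au}.
\item[$(c)$] Let $d$ be even and let $x$ be a simple singularity of Dynkin type $\Delta$. Then $\uMCM(\widehat{\CO}_{X,x})$ has a $1$-cluster tilting object, that is, an additive generator, whose endomorphism algebra is the preprojective algebra $\Pi(\Delta)$. This follows from Kn\"orrer periodicity and the McKay correspondence; see \cite{Yo} and \cite{CBH}. In particular, this category is not a product of two non-zero additive categories.
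\end{itemize}

\begin{definition}
An \emph{algebraic component} of $\Db(X)$ is an admissible subcategory $\CA$ together with a triangle equivalence $a:\Db(\La)\rt\CA$, where $\La$ is a finite dimensional algebra. We say that $\CA$ \emph{absorbs} a point $x\in X$ if every object of $\CA^\perp$ is perfect at $x$.
\end{definition}

We regard $a$ as a functor to $\Db(X)$, write $a^!$ for its right adjoint, and put $T=a(\La)$.

\begin{proposition}\label{Gor}
Let $\CA$ be an algebraic component of $\Db(X)$. The following hold.
\begin{itemize}
\item[$(i)$] The algebra $\La$ is Iwanaga-Gorenstein, and the functors $a$ and $a^!$ preserve perfect complexes.
\item[$(ii)$] If $F\in\Perf X$, then $\RHom(T,F)$ is a perfect complex of $\La$-modules.
\item[$(iii)$] For every $F\in\Db(X)$, the cone $C(F)$ of the evaluation morphism $\RHom(T,F)\otimes^{L}_\La T\rt F$ belongs to $\CA^\perp$.
\end{itemize}
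\end{proposition}

\begin{proof}
$(i)$ Call an object $N$ of a triangulated category left finite if, for every $N'$, we have $\Hom(N,N'[i])=0$ for almost all $i$. Define right finite objects dually. In $\Db(\La)$ these are the complexes of finite projective, respectively finite injective, dimension. In $\Db(X)$ the left finite objects are the perfect complexes \cite[Proposition 1.11]{O1}. So are the right finite ones, because $R\mathcal{H}om(-,\CO_X)$ is a duality of $\Db(X)$ preserving $\Perf X$.

The functor $a$ is fully faithful and has both adjoints, so it preserves and reflects both kinds of finiteness. Hence the two kinds coincide in $\Db(\La)$, which means that $\La$ is Iwanaga-Gorenstein. The functor $a^!$ preserves right finite objects by adjunction.

$(ii)$ By $(i)$, the object $aa^!F$ lies in the thick subcategory generated by $T$. Moreover, $\RHom(T,F)\simeq\RHom(T,aa^!F)$.

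$(iii)$ The functor $C$ is exact, $C(T)=0$, and $C(F)\simeq F$ for $F\in\CA^\perp$. So it is enough to show that $C(aN)=0$ for $N\in\Db(\La)$. For $m\gg 0$ there is a triangle $P_m\rt N\rt G_m[m]\rt P_m[1]$, in which $P_m$ is perfect and the syzygy $G_m$ is a Gorenstein projective module. Thus $C(aN)\simeq C(aG_m)[m]$. The complexes $C(aS)$, for the finitely many simple modules $S$, are bounded above. Hence $C(aG_m)$ is bounded above, with a bound independent of $m$. Letting $m$ grow, we get $C(aN)=0$.
\end{proof}

\begin{proposition}\label{Locate}
Let $\Db(X)=\langle\CP,\CA_1,\dots,\CA_n\rangle$ be a Kawamata decomposition.
\begin{itemize}
\item[$(i)$] There are equivalences $\prod_j\uGprj\La_j\simeq\Dsg(X)\simeq\prod_y\uMCM(\widehat{\CO}_{X,y})$.
\item[$(ii)$] If $d$ is even, then every simple singular point $x$ is absorbed by some $\CA_j$.
\end{itemize}
\end{proposition}

\begin{proof}
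$(i)$ By Proposition \ref{Gor}$(i)$, the adjoint pair $(a,a^!)$ of $\CA_j$ descends to the singularity categories. Therefore $\uGprj\La_j$ embeds fully faithfully in $\Dsg(X)$, and there are no non-zero morphisms from it to the image of $\CA_j^\perp$. By Serre duality there are none in the opposite direction either. So $\Dsg(X)$ is the product of $\uGprj\La_j$ and the image of $\CA_j^\perp$. Since $\CP$ vanishes in $\Dsg(X)$, the first equivalence follows. It shows that $\Dsg(X)$ is idempotent complete, and $(b)$ gives the second equivalence.

$(ii)$ By $(i)$ and $(c)$, the factor $\uMCM(\widehat{\CO}_{X,x})$ is contained in a single $\uGprj\La_j$. The image of $\CA_j^\perp$ is orthogonal to this factor, so its objects are perfect at $x$.
\end{proof}

The next corollary is the obstruction of \cite{KKS} and \cite{KPS}.

\begin{corollary}\label{Class}
Let $X$ be a normal Gorenstein rational projective surface with a Kawamata decomposition. Then $X$ has Du Val singularities and $\Cl(X)$ is torsion-free.
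\end{corollary}

\begin{proof}
The determinant gives a surjection $K_0(\uMCM(\widehat{\CO}_{X,y}))\rt\Cl(\widehat{\CO}_{X,y})$. Hence, by Proposition \ref{Locate}$(i)$, the restriction $\Cl(X)\rt\bigoplus_y\Cl(\widehat{\CO}_{X,y})$ is surjective. The group $\Cl(X)$ is finitely generated, while the class group of a complete non-rational normal surface singularity over $\C$ is uncountable; see \cite{Mu} and \cite{Lip}. So the singularities are rational and Gorenstein, that is, Du Val.

Now $\bigoplus_y\Cl(\widehat{\CO}_{X,y})=R^\vee/R$, where $R^\vee=\Hom(R,\Z)$ \cite{Lip}. Thus $\Pic Y\rt R^\vee$ is surjective. As $\Pic Y$ is unimodular, $R$ is a primitive sublattice.
\end{proof}

\section{Singularities of types $D$ and $E$}
Our aim in this section is to prove the following theorem. Together with Proposition \ref{Locate}$(ii)$, it implies Theorem 2.

\begin{theorem}\label{Obstruction}
Let $X$ be a projective variety of even dimension $d\geq2$ with isolated hypersurface singularities, such that $H^2(X,\Theta_X)=H^2(X,\CO_X)=0$. If a simple singular point $x$ is absorbed by an algebraic component $\CA\simeq\Db(\La)$, then $x$ is of type $A$.
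\end{theorem}

We keep these hypotheses until the theorem is proved. Let us begin by deforming $X$ and $T=a(\La)$.

Choose an embedding $X\subseteq\PP^N$ with $H^1(X,\CO(1))=0$. The Euler sequence gives $H^1(X,\Theta_{\PP^N}|_X)=0$. The local-to-global spectral sequence shows that $\Ext^2(\Omega_X,\CO_X)=0$ and that
\[\Ext^1(\Omega_X,\CO_X)\rt H^0(X,\mathcal{E}xt^1(\Omega_X,\CO_X))\]
is surjective. Therefore the Hilbert scheme is smooth at $[X]$, and its germ there maps submersively to the product of the miniversal deformation spaces of the singular points of $X$; see \cite{Se}. Let $\CX\rt B$ be the universal family over a smooth connected affine neighbourhood $B$ of $0=[X]$. We denote its fibres by $X_b$, and by $B^{\rm sm}$ the dense open set over which they are smooth. We may replace $B$ by any connected affine \'etale neighbourhood of $0$.

We use Picard-Lefschetz theory in the following form; see \cite{AGV} and \cite{Lo}. For $b\in B^{\rm sm}$ close to $0$, let $M_b\subseteq X_b$ be the Milnor fibre at $x$. The lattice $H_d(M_b,\Z)$ is, up to the sign of the form, the root lattice of $x$, and the roots are vanishing cycles. We identify a root $\alpha$ with its Poincar\'e dual in $H^d(X_b,\Q)$. The singular points can be deformed independently over $B$. Hence for each root $\alpha$ the reflection
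\[s_\alpha(v)=v-\frac{2(v,\alpha)}{(\alpha,\alpha)}\,\alpha,\qquad (v,\alpha)=\int_\alpha v,\]
of $H^*(X_b,\Q)$ is the monodromy along a loop in $B^{\rm sm}$.

Relatively perfect complexes without negative self-extensions on the fibres form an algebraic stack, locally of finite presentation over $B$ \cite[Theorem 4.2.1]{Li}. It is smooth over $B$ at $T$, since the obstructions to lifting lie in $\Ext^2(T,T)=0$ \cite[Theorem 3.1.1]{Li}. So we may assume that $T$ extends to a relatively perfect complex $\CT$ on $\CX$. As $T$ is perfect, we may also assume that $\CT$ is perfect. We write $T_b$ for its derived restriction to $X_b$. By semicontinuity, after shrinking $B$, the dg algebra $\La_B=\RHom(\CT,\CT)$ is an ordinary algebra, finitely generated and projective over $\CO(B)$. Its fibres are the algebras $\La_b=\End(T_b)$.

Put $\CG=\bigoplus_{i=0}^N\CO_\CX(-i)$. Its restriction to $X_b$ generates $\Perf X_b$. The complex $\RHom(\CT,\CG)$ is perfect over $\CO(B)$, so its high syzygies over $\La_B$ are projective over $\CO(B)$. By Proposition \ref{Gor}$(ii)$, the fibre at $0$ of a sufficiently high syzygy is a projective $\La$-module. That syzygy is then projective over $\La_B$ near $0$. So we may assume that
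\begin{equation}\label{perf}
\RHom(\CT,\CG)\ \text{ is a perfect complex of $\La_B$-modules.}
\end{equation}

For $b\in B^{\rm sm}$, let $\Sigma_b\subseteq H^*(X_b,\Q)$ be the set of Chern characters of the indecomposable direct summands of $T_b$. The theorem will be deduced from the following two propositions.

\begin{proposition}\label{Permute}
The following hold.
\begin{itemize}
\item[$(i)$] For $b\in B^{\rm sm}$, the algebra $\La_b$ has finite global dimension and the set $\Sigma_b$ is linearly independent.
\item[$(ii)$] There is a dense Zariski open subset $B^\circ\subseteq B^{\rm sm}$ such that, for $b\in B^\circ$, the monodromy action of $\pi_1(B^{\rm sm},b)$ permutes $\Sigma_b$.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ By \eqref{perf}, the functor $\RHom(T_b,-)$ sends $\Db(X_b)=\Perf X_b$ to $\Perf\La_b$. It is essentially surjective, being left inverse to $-\otimes^L_{\La_b}T_b$. Since $\Db(X_b)$ has a strong generator, so does $\Perf\La_b$. Hence $\La_b$ has finite global dimension \cite[Proposition 7.25]{Ro}.

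Let $U_1,\dots,U_t$ be the pairwise non-isomorphic indecomposable summands of $T_b$. The matrix $(\chi(U_i,U_j))$ is the Cartan matrix of $\La_b$, so it is invertible. By the Riemann-Roch theorem, the classes $\ch(U_i)$ are linearly independent.

$(ii)$ Choose a complete set of primitive orthogonal idempotents $e_i$ in the geometric generic fibre of $\La_B$. Each corner algebra is local, so it has a nilpotent ideal of codimension one. The idempotents and these ideals spread out over a finite \'etale cover $B'$ of a dense open set $B^\circ\subseteq B^{\rm sm}$. Over $B'$, the complex $\CT$ is therefore a direct sum of perfect complexes whose restrictions to all fibres are indecomposable. Their Chern characters are flat sections of the local system $H^*(X_b,\Q)$ on $B'$.

Thus $\Sigma_b$ is locally constant on $B^\circ$, and it is permuted by $\pi_1(B^\circ,b)$. The map $\pi_1(B^\circ,b)\rt\pi_1(B^{\rm sm},b)$ is surjective because $B^{\rm sm}$ is smooth.
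\end{proof}

\begin{proposition}\label{Move}
Let $b\in B^{\rm sm}$ be sufficiently close to $0$. For every root $\alpha\in H_d(M_b,\Z)$ there is an element $v\in\Sigma_b$ with $(v,\alpha)\neq0$.
\end{proposition}

\begin{proof}
Let $p_1,p_2$ be the projections of $\CX\times_B\CX$. Define $\CQ$ and $\CK$ by the triangle
\[\CQ=p_1^*\CT^\vee\otimes^L_{\La_B}p_2^*\CT\rt\CO_{\rm diag}\rt\CK\rt\CQ[1],\]
whose first morphism is the evaluation. The bar resolution shows that $\CQ$ is bounded above, has coherent cohomology, and commutes with restriction to fibres. By \eqref{perf}, the complex
\[Rp_{2*}(\CQ\otimes p_1^*\CG)\simeq\RHom(\CT,\CG)\otimes^L_{\La_B}\CT\]
is bounded. Regarding $\CQ$ as a complex on $\PP^N\times\CX$ and using Beilinson's resolution of the diagonal of $\PP^N$, we see that $\CQ$ is bounded. So $\CK$ is a bounded complex with coherent cohomology, and the set $W$ of points at which it is perfect is open.

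For a closed point $y\in X$, the derived restriction of $\CK$ to $\{y\}\times X$ is $C(\CO_y)$. It lies in $\CA^\perp$ by Proposition \ref{Gor}$(iii)$, so it is perfect at $x$. Hence the derived fibre of $\CK$ at $(y,x)$ is bounded. This shows that $X\times\{x\}\subseteq W$.

Consider $c=\ch(\CK|_W)\in H^*(W,\Q)$. The cohomology of a compact subvariety is the direct limit of the cohomology of its neighbourhoods in the classical topology. So $c|_{X\times\{x\}}$ extends to a class $c'$ on a neighbourhood of $X$ in $\CX$, and $c-p_1^*c'$ vanishes on a neighbourhood of $X\times\{x\}$. Since $p_2$ is proper, this neighbourhood contains $X_b\times M_b$ once the Milnor ball is small and $b$ is close to $0$. Consequently,
\begin{equation}\label{pull}
\ch(\CK_b)|_{X_b\times M_b}\ \text{ is pulled back from } X_b.
\end{equation}

For a complex $\mathcal{E}$ on $X_b\times X_b$ and $v\in H^*(X_b,\Q)$, put
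\[\Phi_{\mathcal{E}}(v)=p_{2*}\bigl(\ch(\mathcal{E})\cdot p_1^*(v\cdot\td X_b)\bigr).\]
The structure sheaf of the diagonal induces the identity, so $\alpha=\Phi_{\CQ_b}(\alpha)+\Phi_{\CK_b}(\alpha)$. By \eqref{pull}, the restriction of $\Phi_{\CK_b}(\alpha)$ to $M_b$ lies in $H^0(M_b,\Q)$. As $d>0$, we obtain
\[(\Phi_{\CQ_b}(\alpha),\alpha)=(\alpha,\alpha)=\pm2.\]
On the other hand, $\La_b$ has finite global dimension, and hence a finite projective resolution as a bimodule. So the class of $\CQ_b$ in $K_0(X_b\times X_b)$ is an integral combination of the classes of the complexes $U_i^\vee\boxtimes U_j$. It follows that $\Phi_{\CQ_b}(\alpha)$ lies in the span of $\Sigma_b$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Obstruction}]
Take $b\in B^\circ$ close to $0$, and let $\alpha$ be a root. By the two propositions, the involution $s_\alpha$ permutes $\Sigma_b$ non-trivially. If it exchanges two distinct elements $v$ and $v'$, then $v-v'$ is a non-zero multiple of $\alpha$. Since $\Sigma_b$ is linearly independent, this happens for exactly one pair $I_\alpha=\{v,v'\}$. Thus $s_\alpha$ acts on $\Sigma_b$ as the transposition of $I_\alpha$.

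Let $\alpha$ and $\beta$ be non-proportional roots. They remain non-proportional in $H^d(X_b,\Q)$, because the form on the root lattice is non-degenerate. So $I_\alpha\neq I_\beta$. The reflection $s_\alpha$ fixes the difference of the two elements of $I_\beta$ precisely when the two pairs are disjoint. Therefore
\[(\alpha,\beta)=0\iff I_\alpha\cap I_\beta=\emptyset.\]

Assume that $x$ is of type $D$ or $E$. Let $\alpha_0$ be the simple root at the branch vertex, and let $\alpha_1,\alpha_2,\alpha_3$ be its neighbours. Then $I_{\alpha_1}$, $I_{\alpha_2}$ and $I_{\alpha_3}$ are pairwise disjoint, and each of them meets the two-element set $I_{\alpha_0}$. This is impossible.
\end{proof}

\begin{corollary}\label{Necessary}
Let $X$ be a rational projective surface with Du Val singularities. If $X$ has a Kawamata decomposition, then all its singular points are of type $A$.
\end{corollary}

\begin{proof}
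We check the hypotheses of Theorem 2; compare \cite{BW}. First, $H^2(X,\CO_X)=H^2(Y,\CO_Y)=0$. Next, $H^2(X,\Theta_X)$ is dual to $H^0(X,\Omega_X^{\vee\vee}\otimes\omega_X)$. For quotient singularities we have $\Omega_X^{\vee\vee}=\pi_*\Omega_Y$ \cite[Lemma 1.11]{St}, and moreover $\omega_Y=\pi^*\omega_X$. So this space is $H^0(Y,\Omega_Y\otimes\omega_Y)$. It embeds in $H^0(Y,\Omega_Y^{\otimes3})$, which is zero since $Y$ is rational.
\end{proof}

\section{Singularities of type $A$}
In this section we construct the tilting bundles of Theorem 1. Throughout the section, $X$ is a rational projective surface whose singular points are of type $A$. A coherent sheaf $V$ will be called \emph{partial tilting} if it is perfect and $\Ext^i(V,V)=0$ for $i>0$.

Let us begin with universal extensions, as used in \cite{HPe2}.

\begin{lemma}\label{Univ}
Let $G$ and $V$ be partial tilting sheaves with $\RHom(V,G)=0$ and $\Ext^i(G,V)=0$ for $i\geq2$. Let
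\[0\rt V^{\oplus t}\rt N\rt G\rt0\]
be the extension defined by a basis of $\Ext^1(G,V)$. Then $N\oplus V$ is partial tilting and generates the same thick subcategory as $G\oplus V$.
\end{lemma}

\begin{proof}
The connecting map $\Hom(V^{\oplus t},V)\rt\Ext^1(G,V)$ is surjective, so $\Ext^{>0}(N,V)=0$. The vanishing of $\RHom(V,G)$ gives $\Ext^{>0}(V,N)=0$ and $\RHom(N,G)\simeq\RHom(G,G)$. Applying $\Hom(N,-)$ to the sequence, we get $\Ext^{>0}(N,N)=0$. The last assertion is clear.
\end{proof}

\begin{proposition}\label{Blow}
Let $\sigma:X\rt X'$ be the blow-up of a subscheme $Z$ with ideal $(u,v^m)$, where $u,v$ are local coordinates at a smooth point of a projective surface $X'$. If $X'$ has a tilting bundle $V'$, then $X$ has a tilting bundle.
\end{proposition}

\begin{proof}
Let $D\simeq\PP^1\times Z$ be the exceptional Cartier divisor. Put $G=\CO_D(D)$ and $V=\sigma^*V'$. By the blow-up formula for a regular embedding, see \cite{Th} and \cite[Theorem 5.1]{KPS}, the sheaves $G$ and $V$ are partial tilting, they generate $\Perf X$, and $\RHom(V,G)=0$. The sequence
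\begin{equation}\label{res}
0\rt\CO_X\rt\CO_X(D)\rt G\rt0
\end{equation}
gives $\RHom(G,V)\simeq R\Ga(D,V|_D)[-1]\simeq H^0(Z,V'|_Z)[-1]$. So Lemma \ref{Univ} yields a tilting sheaf $N\oplus V$.

The extension class of $N$ is a section of $V^{\oplus t}|_D$. Its components form a basis of $H^0(Z,V'|_Z)$, so it vanishes nowhere. Near a point of $D$, the sheaf $N$ is therefore the push-out of \eqref{res} along a split monomorphism $\CO_X\rt V^{\oplus t}$. Hence $N$ is locally free.
\end{proof}

For the remaining surfaces we work on the resolution $Y$. The next definition and lemma are adapted from \cite{HPl} and \cite{KKS}.

\begin{definition}
Let $E_1,\dots,E_m$ be the exceptional curves over a singular point of $X$, numbered along the chain. A \emph{block} for this point is an exceptional collection of line bundles $(L_0,\dots,L_m)$ on $Y$ such that
\[L_i=L_{i-1}(E_i)\quad\text{and}\quad L_i\cdot E_i=-1\qquad(1\leq i\leq m).\]
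\end{definition}

\begin{lemma}\label{Block}
Let $(L_0,\dots,L_m)$ be a block. There is a partial tilting bundle $P$ on $Y$, filtered by the $L_i$, with the following properties.
\begin{itemize}
\item[$(i)$] $\RHom(P,\CO_{E_j}(-1))=0$ for $1\leq j\leq m$.
\item[$(ii)$] Each $R\pi_*L_i$ lies in the localizing subcategory of $\Dqc(X)$ generated by $R\pi_*P$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $S_0=L_0$ and $S_j=L_j/L_{j-1}=\CO_{E_j}(-1)$ for $j\geq1$. The number $L_i\cdot E_j$ equals $-1$ for $j=i$, equals $1$ for $j=i+1$, and is zero otherwise. Together with the exceptionality of the block, this gives
\[\RHom(L_i,S_j)=\begin{cases}\C& j=i,\\ \C[-1]& j=i+1,\\ 0&\text{otherwise.}\end{cases}\]

By descending induction, we construct bundles $P_i$, filtered by $L_m,\dots,L_i$ with last quotient $L_i$, such that $\RHom(P_i,S_j)$ is $\C$ for $j=i$ and zero otherwise. Put $P_m=L_m$. Assume that $P_i$ is given, with $i\geq 1$. The kernel of $P_i\rt S_i$ is filtered by the $S_j$, and $\Ext^2(L_{i-1},S_j)=0$ for all $j$. So a generator of $\Ext^1(L_{i-1},S_i)$ lifts to an extension
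\[0\rt P_i\rt P_{i-1}\rt L_{i-1}\rt0.\]
The connecting map $\Hom(P_i,S_i)\rt\Ext^1(L_{i-1},S_i)$ is then bijective, so $P_{i-1}$ is as required.

It follows that $\bigoplus P_i$ is a tilting object of the subcategory generated by the block, and that the $S_j$ correspond to the simple modules over its endomorphism algebra $\Ga$. In particular, the finitely generated $\Ga$-modules embed exactly into coherent sheaves on $Y$. Put $P=P_0$. Then $(i)$ holds.

For $(ii)$, choose a complex $\cdots\rt Q_1\rt Q_0\rt L_i\rt0$, with each $Q_k$ a finite direct sum of copies of $P$, which becomes exact under $\Hom(P,-)$. Its homology is filtered by $S_1,\dots,S_m$, and these sheaves are annihilated by $R\pi_*$. Hence $R\pi_*L_i\simeq R\pi_*Q_\bullet$.
\end{proof}

\begin{proposition}\label{Descend}
Assume that $Y$ has a full exceptional collection of vector bundles such that
\begin{itemize}
\item[$(i)$] it is a concatenation of single bundles and of blocks, with one block for each singular point of $X$;
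\item[$(ii)$] $\Ext^2$ vanishes between any two of its members.
\end{itemize}
Then $X$ has a tilting bundle.
\end{proposition}

\begin{proof}
Replace each block by the bundle $P$ of Lemma \ref{Block}. This gives a semiorthogonal sequence $V_1,\dots,V_s$ of partial tilting bundles on $Y$.

Let $E$ be an exceptional curve and $S=\CO_E(-1)$. We claim that $\RHom(V_k,S)=0$ for all $k$. If $V_k$ comes from the block of $E$, this is Lemma \ref{Block}$(i)$. Otherwise one of $\RHom(V_k,S)$ and $\RHom(S,V_k)$ vanishes by semiorthogonality. Since $S\otimes\omega_Y\simeq S$, Serre duality shows that both vanish.

By \cite[Lemma 2.5]{KKS}, the claim implies that $V_k=\pi^*\overline V_k$ for a vector bundle $\overline V_k$ on $X$. The functor $L\pi^*$ is fully faithful on $\Perf X$. So the $\overline V_k$ are partial tilting and semiorthogonal, and $\Ext^i(\overline V_k,\overline V_l)=0$ for $i\geq2$. By Lemma \ref{Block}$(ii)$, the localizing subcategory that they generate contains $R\pi_*\Db(Y)$, and hence $\Perf X$. Now apply Lemma \ref{Univ} repeatedly, starting with $G=\overline V_{s-1}$ and $V=\overline V_s$.
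\end{proof}

We apply this to the following surfaces. Let $\FF_n$ be a Hirzebruch surface with fibre class $F$, and let $r\in\{0,2,3\}$. Let $Y$ be obtained from $\FF_n$ by the first $r$ of the following three steps. Blow up a point $p$. Blow up the intersection point of the two components of the resulting fibre. Blow up a point of the last exceptional curve that lies on no other component of the fibre.

Write $e_1,\dots,e_r$ for the total transforms of the exceptional curves. If $r\neq0$, the $(-2)$-curves of the reducible fibre are
\[E_i=e_i-e_{i+1}\quad(1\leq i<r),\qquad E_r=F-e_1-e_2.\]
Let $X_{n,r}$ be the surface obtained by contracting them. It is smooth for $r=0$, and has singularities $2A_1$ for $r=2$ and $A_3$ for $r=3$. When $n=2$ and $p$ is not on the negative section $E_0$, we may contract $E_0$ as well. We obtain a del Pezzo surface $X'_r$ of Picard number one, with singularities $A_1$, $A_1+A_2$ and $A_4$ for $r=0$, $2$ and $3$, respectively.

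\begin{proposition}\label{Models}
The surfaces $X_{n,r}$ and $X'_r$ have tilting bundles.
\end{proposition}

\begin{proof}
Let $A$ be a line bundle on $\FF_n$ with $A\cdot F=-1$. In the case of $X'_r$, take $A=\CO(-E_0-2F)$. The collection $(A,A(F),\CO(-F),\CO)$ is full and exceptional.

Recall the augmentation of \cite{HPe1}. If $(C_1,\dots,C_l)$ is a full exceptional collection of line bundles on a smooth projective surface, then for every $j$,
\[(C_1(e),\dots,C_{j-1}(e),C_j,C_j(e),C_{j+1},\dots,C_l)\]
is such a collection on the blow-up of a point, where $e$ is the exceptional curve. Put $H=A(e_1+\dots+e_r)$. After $r$ augmentations we get the full exceptional collection
\begin{equation}\label{coll}
\bigl(H(-e_1),\dots,H(-e_r),\,H,\,A(F),\,\CO(-F),\,\CO\bigr)
\end{equation}
on $Y$. Note the following relations.
\begin{itemize}
\item[$(a)$] For $1\leq i<r$, the bundle $H(-e_{i+1})=H(-e_i)(E_i)$ has degree $-1$ on $E_i$.
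\item[$(b)$] The bundle $A(F)$ equals $H(E_2)$ if $r=2$, and $H(-e_3)(E_3)$ if $r=3$. In both cases it has degree $-1$ on $E_r$.
\item[$(c)$] For $X'_r$, the bundle $\CO(-F)=A(F)(E_0)$ has degree $-1$ on $E_0$.
\end{itemize}

For $r=0$ and $r=2$, these relations show that \eqref{coll} satisfies condition $(i)$ of Proposition \ref{Descend}. Indeed, $X_{n,0}$ needs no block, and the block of $X_0'$ is $(A(F),\CO(-F))$. For $r=2$, the first block is $(H(-e_1),H(-e_2))$. The second is $(H,A(F))$ for $X_{n,2}$, and $(H,A(F),\CO(-F))$ for $X'_2$.

For $r=3$, we have to move $H$ to the right. If $(U,L)$ is an exceptional pair of bundles with $\RHom(U,L)=\C[-1]$, then its right mutation is $(L,U')$, where $0\rt L\rt U'\rt U\rt0$ is the non-split extension. We have $\RHom(H,H(-e_3))=0$ and $H\cdot E_3=1$. So $(b)$ gives
\[\RHom(H,A(F))\simeq\RHom(H,\CO_{E_3}(-1))\simeq\C[-1].\]
Mutation produces the collection
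\[\bigl(H(-e_1),H(-e_2),H(-e_3),A(F),\,U',\,\CO(-F),\,\CO\bigr),\]
whose first four members form a block for $X_{n,3}$. In the case of $X_3'$, we have $H\cdot E_0=0$ and $A(F)\cdot E_0=1$. So $(c)$ gives
\[\RHom(U',\CO(-F))\simeq\RHom(U',\CO_{E_0}(-1))\simeq\C[-1].\]
After a second mutation, the first five members form a block for $X_3'$.

In all cases, the members of the collection are filtered by line bundles of degree $-1$ or $0$ on $F$. For two such line bundles $L$ and $L'$, the space $\Ext^2(L,L')$ is dual to $H^0(Y,\omega_Y\otimes L\otimes L'^{-1})$. This vanishes, because the degree on the nef class $F$ is negative. Hence Proposition \ref{Descend} applies.
\end{proof}

Now we can prove the main result of this section.

\begin{theorem}\label{Sufficient}
Let $X$ be a rational projective surface whose singular points are of type $A$. If $\Cl(X)$ is torsion-free, then $X$ has a tilting bundle.
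\end{theorem}

\begin{proof}
We use induction on the Picard number. Since $K_Y=\pi^*K_X$ and $Y$ is rational, $K_X$ is not nef. So $X$ has a $K_X$-negative extremal contraction \cite[Theorem 3.7]{KM}. Its three possible forms are well known, see \cite{Mo} and \cite{MZ}, and we go through them.

\emph{Case 1: a birational contraction $\sigma:X\rt X'$ of an irreducible curve.} The strict transform $C\subseteq Y$ of this curve has $K_Y\cdot C<0$ and $C^2<0$, so it is a $(-1)$-curve. Together with the exceptional curves of $\pi$, it spans a negative definite lattice. Thus $C$ meets at most one of these curves, and does so once and transversally. Otherwise a divisor $C+E$ or $2C+E+E'$ would have non-negative square.

Contract $C$ and repeat the argument. We find that $C$ and the exceptional curves connected to it form a chain $C,E_1,\dots,E_{m-1}$, which contracts to a smooth point of $X'$. The $m$ infinitely near points that are blown up lie on a smooth curve germ, since no curve of the chain has square less than $-2$. Therefore $\sigma$ is the blow-up of an ideal $(u,v^m)$. Moreover, the singular points of $X'$ are among those of $X$, and $\Cl(X)\simeq\Cl(X')\oplus\Z$. The induction hypothesis and Proposition \ref{Blow} give the result.

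\emph{Case 2: a fibration $X\rt\PP^1$ with irreducible fibres.} A reducible fibre of $Y\rt\PP^1$ consists of $(-2)$-curves and of one further curve $C$. This must be a $(-1)$-curve, and it has multiplicity two because $K_Y\cdot F=-2$. As $C\cdot F=0$, there are two possibilities. Either $C$ meets two curves of multiplicity one, and the fibre is the chain $(-2,-1,-2)$. Or $C$ meets a single curve, of multiplicity two, and contracting $C$ gives a fibre of the same kind. So the fibre arises from a smooth one by $r\geq2$ blow-ups as in the construction of $X_{n,r}$, with the third step repeated. For $r\geq4$ its $(-2)$-curves form a diagram $D_r$. Hence $r\leq3$.

Suppose that there are two reducible fibres, with $(-1)$-curves $C$ and $C'$. Then $2(C-C')\in R$. In the basis of $R$ given by the exceptional curves, this class has an odd coefficient, so $C-C'\notin R$. This contradicts the hypothesis on $\Cl(X)$. Thus $X$ is one of the surfaces $X_{n,r}$, and Proposition \ref{Models} applies.

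\emph{Case 3: $X$ has Picard number one and $-K_X$ is ample.} Then $Y$ is a weak del Pezzo surface. The lattice $R$ is primitive and has finite index in $K_Y^\perp$, so $R=K_Y^\perp$. The root lattices that occur as $K_Y^\perp$ are $0$, $A_1$, $A_1+A_2$, $A_4$, $D_5$, $E_6$, $E_7$ and $E_8$. Only the first four are allowed by our hypothesis. For each of these four there is just one Gorenstein del Pezzo surface of Picard number one; see \cite{MZ} and \cite{Ye}. So $X$ is $\PP^2$, which has a tilting bundle, or one of the surfaces $X_r'$ of Proposition \ref{Models}.
\end{proof}

\begin{proof}[Proof of Theorem 1]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are immediate. The implication $(3)\Rightarrow(4)$ follows from Corollaries \ref{Class} and \ref{Necessary}, and $(4)\Rightarrow(1)$ is Theorem \ref{Sufficient}.
\end{proof}

As an illustration, we spell out the case of cubic surfaces.

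\begin{corollary}
A cubic surface with Du Val singularities has a tilting object if and only if its configuration of singular points is none of
\[4A_1,\quad A_3+2A_1,\quad A_5+A_1,\quad 3A_2,\quad D_4,\quad D_5,\quad E_6.\]
\end{corollary}

\begin{proof}
The twenty singular configurations correspond to the conjugacy classes of non-zero root sublattices $R$ of $E_6$ \cite{BrW}. Such a sublattice is primitive exactly when it is conjugate to the lattice of a subdiagram of the Dynkin diagram. This fails precisely for the first four configurations in the list. The last three are the configurations containing a point that is not of type $A$.
\end{proof}

For the last three configurations $\Cl(X)$ is torsion-free, so they are not detected by the obstruction of Corollary \ref{Class}.

\section{Observation}
We do not know whether the cohomological hypotheses of Theorem \ref{Obstruction} can be removed for surfaces that are not rational. They are not needed when the algebra has small self-injective dimension. To see this, we lift the cluster tilting object of the singularity category to the Gorenstein projective modules, in the spirit of \cite{AHS} and \cite{KKP}.

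Let $X$ be a projective variety of even dimension with only simple singularities. Let $x$ be a singular point of type $\Delta$, absorbed by an algebraic component $\CA\simeq\Db(\La)$, and assume that $\La$ has self-injective dimension at most two. We claim that $\Delta$ is of type $A$.

As in the proof of Proposition \ref{Locate}, the category $\uGprj\La$ is a product of some of the categories $\uMCM(\widehat{\CO}_{X,y})$, including the one at $x$. So $\Gprj\La$ has an additive generator $M$, and $\Pi(\Delta)$ is a quotient of $\Ga=\End_\La(M)$. By our assumption, the kernel of a morphism between Gorenstein projective modules is Gorenstein projective. Thus $\Ga$ has global dimension at most two, and it is quasi-hereditary by \cite{DR}. Consider the first ideal of a heredity chain whose image in $\Pi(\Delta)$ is non-zero. It provides a vertex $i$ of $\Delta$ whose idempotent $\varepsilon_i$ satisfies
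\[\varepsilon_i(\rad\Pi(\Delta))\varepsilon_i=0.\]

Now suppose that $\Delta$ is of type $D$ or $E$. Then $i$ lies in a full subdiagram $D_m$, with $m\geq4$, in such a way that it is not one of the two short ends. The algebra $\Pi(D_m)$ is a self-injective quotient of $\Pi(\Delta)$, and its Nakayama permutation fixes $i$. So the socle of $\varepsilon_i\Pi(D_m)$ is a non-zero subspace of $\varepsilon_i(\rad\Pi(D_m))\varepsilon_i$. This contradiction proves the claim.

\end{document}
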